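\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{exm}{Example}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\rr}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
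\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textbf{$\bullet$ STEP \##1}.}

\begin{document}
\title[Multi-species log-HLS inequality at critical mass]{Multi-species logarithmic Hardy-Littlewood-Sobolev inequality at critical mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the entropy of a system of species controls their logarithmic interaction. Attraction and repulsion may be mixed in any symmetric pattern, and the masses may be critical. The free energy is bounded below if and only if an explicit quadratic polynomial is non-negative on the box of sub-populations and does not vanish on any segment along which all masses are non-decreasing. This holds in every dimension, allows singular weights, and completes the theorem of Shafrir \& Wolansky for non-negative couplings. The argument also applies to a continuum of species. There it settles the endpoint case, left open by Ricciardi \& Suzuki, of the Trudinger-Moser inequality for Onsager's vortices with distributed intensities: the inequality holds if and only if an explicit function has a locally integrable logarithm. For example, it holds for uniformly distributed intensities, yet it fails for some purely atomic distributions.
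\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper is concerned with lower bounds for the free energy of several species with logarithmic interaction,
\begin{equation}\label{Psi}
\begin{split}
\Psi[\bn]:=&\sum_{\al\in\II}\int_X n_\al\log n_\al\,d\sigma+\sum_{\al,\beta\in\II}\frac{b_{\al\beta}}{4\pi}\iint_{X\times X} n_\al(x)\log|x-y|\,n_\beta(y)\,d\sigma(x)d\sigma(y)\\
&-\sum_{p\in P}\sum_{\al\in\II}a_\al(p)\int_X n_\al(x)\log|x-p|\,d\sigma(x).
\end{split}
\end{equation}
The density $n_\al$ of the species $\al$ has a prescribed mass $M_\al>0$. The symmetric matrix $\bB=\{b_{\al\beta}\}$ records the couplings: $b_{\al\beta}>0$ means attraction and $b_{\al\beta}<0$ means repulsion. The last term describes a finite, possibly empty, set $P$ of fixed sources with real strengths $a_\al(p)$. A lower bound for $\Psi$ is a \emph{logarithmic Hardy-Littlewood-Sobolev (log-HLS) inequality for systems}.

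The functional \eqref{Psi} appears in several places. It is dissipated by the Patlak-Keller-Segel model for several populations of cells \cite{W02,HT}. It is dual to the action of Liouville and Toda systems, where the sources are conical points or vortices \cite{CK,CSW,JW}. It is also the mean field free energy of Onsager's point vortex gas at negative temperature \cite{CLMP,ES,SS}. In that case the species are labeled by their intensity $\al\in[-1,1]$ and $b_{\al\beta}=\al\beta$, so there may be infinitely many of them and the couplings have both signs.

For a single species in two dimensions the answer is classical. With $b_{11}=1$ and no sources, $\Psi$ is bounded below on a closed surface if and only if $M\leq 8\pi$, the critical value included; see \cite{CL,Beckner}, and \cite{GKSV} for a recent constrained version.

For systems with \emph{non-negative} couplings, the work of Chanillo \& Kiessling \cite{CK}, Chipot, Shafrir \& Wolansky \cite{CSW} and Wang \cite{Wang} was completed by Shafrir \& Wolansky \cite{SW1,SW2}. They found a necessary and sufficient condition, with one inequality for each subset of the species. The results with repulsion require extra structure. They cover the Toda system \cite{JW,BM} and, more generally, blocks of mutually attracting species which repel each other. For positive definite $\bB$ with singular weights, Battaglia \cite{Bat} characterized coercivity, and he reached the critical masses when the off-diagonal entries are non-positive. For the vortex gas with an arbitrary distribution of intensities, Ricciardi \& Suzuki \cite{RS} found the critical parameter but left open what happens at that parameter. Boundedness there was proved under additional hypotheses in \cite{STZ,ST}. To the best of our knowledge, two questions have remained open. For which masses is $\Psi$ bounded below when $\bB$ is a general symmetric matrix? And does the inequality for the vortex gas hold at its critical parameter?

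We answer both. Our starting point is the principle on which He \& Tadmor \cite{HT}, building on \cite{SW1}, base their study of multi-species chemotaxis: test each sub-collection of the population against the quadratic form of the couplings, and let the entropy absorb the interaction when all the tests are passed. In \cite{HT} the repulsive entries are discarded and the tests are strict. Here we keep all the signs, and we apply the test at every location and length scale, to the sub-population found in each dyadic cube. At critical mass the test may leave no margin. What then decides the outcome is how long a shrinking sub-population can stay critical.

We now fix the setting. Let $X\subset\rr^D$ be compact, and let $\sigma$ be a Borel probability measure on $X$ such that, for some $d>0$,
\begin{equation}\label{regular}
C_0^{-1}r^d\leq\sigma(B(x,r))\leq C_0r^d,\qquad x\in X,\quad 0<r\leq1.
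\end{equation}
This includes balls in $\rr^d$ and all closed connected Riemannian manifolds of dimension $d$. Indeed, after a smooth embedding, $\log|x-y|$ differs from the logarithm of the geodesic distance by a bounded function, which changes $\Psi$ by a bounded amount. Until Theorem \ref{thm:vortex} the set $\II$ is finite. We consider $\Psi$ on
\[
\Gamma_\bM(X):=\Big\{\bn=(n_\al)_{\al\in\II}\ \Big|\ n_\al\geq0,\ \int n_\al\,d\sigma=M_\al,\ n_\al\log n_\al\in L^1(\sigma)\Big\}.
\]
A \emph{sub-population} is a vector in the box $[\bz,\bM]:=\{\bm\,|\,0\leq m_\al\leq M_\al\}$, and its total mass is $|\bm|:=\sum_\al m_\al$. We put $\ba(x):=\bz$ for $x\notin P$, and define
\begin{equation}\label{Lambda}
\Lambda(\bm):=4\pi d\,|\bm|-\lan\bB\bm,\bm\ran,\qquad \Lambda_x(\bm):=\Lambda(\bm)+4\pi\lan\ba(x),\bm\ran,\quad x\in X.
\end{equation}
Only finitely many different polynomials $\Lambda_x$ occur.

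\begin{defn}[Admissibility]
A \emph{rising segment} is a set $\{\bm+t\bv\,|\,0\leq t\leq1\}\subset[\bz,\bM]$ with $\bv\geq\bz$ and $\bv\neq\bz$. A polynomial is \emph{admissible} if it is non-negative on $[\bz,\bM]$ and does not vanish identically on any rising segment.
\end{defn}

The next two theorems answer the first question.

\begin{thm}[Lower bound: admissible masses]\label{thm:lower}
Let $\bB$ be any real symmetric matrix. If $\Lambda_x$ is admissible for every $x\in X$, then $\Psi$ is bounded below on $\Gamma_\bM(X)$.
\end{thm}

\begin{thm}[Collapse: non-admissible masses]\label{thm:collapse}
If $\Lambda_x$ is not admissible for some $x\in X$, then $\Psi$ is unbounded below, already on the bounded densities in $\Gamma_\bM(X)$.
\end{thm}

When no species repels itself, only the vertices of the box need to be checked. For $\JJ\subset\II$, let $\bM_\JJ$ be the vector with entries $M_\al$ for $\al\in\JJ$ and $0$ otherwise.

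\begin{cor}\label{cor:vertices}
Suppose that $b_{\al\al}\geq0$ for all $\al$, the other entries having any signs. Then $\Psi$ is bounded below if and only if, for all $x\in X$ and $\JJ\subset\II$,
\begin{equation}\label{SW}
\left\{\begin{aligned}
&\Lambda_x(\bM_\JJ)\geq0,\\
&\Lambda_x(\bM_\JJ)=0\ \Longrightarrow\ b_{\al\al}+\Lambda_x(\bM_{\JJ\setminus\{\al\}})>0\quad\text{for all }\al\in\JJ.
\end{aligned}\right.
\end{equation}
\end{cor}

Without sources and with all $b_{\al\beta}\geq0$, this is the theorem of \cite{SW1,SW2}. The following two examples, in which $d=2$ and $P=\emptyset$, lie outside its scope.

\begin{exm}[{\bf Two rivals with a common ally}]
Let
\[
\bB=\begin{bmatrix}2&1&-1\\1&2&1\\-1&1&2\end{bmatrix},\qquad M_1=M_2=M_3=M.
\]
The most restrictive subsets in \eqref{SW} are $\{1,2\}$ and $\{2,3\}$, and $\Psi$ is bounded below if and only if $M\leq 8\pi/3$. Discarding the repulsive entries gives only $M\leq12\pi/5$.
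\end{exm}

\begin{exm}[{\bf A self-repelling species}]
Let $b_{11}=0$, $b_{12}=1$, $b_{22}=-1$ and $M_2\geq2M_1$. Then
\[
\Lambda(\bm)=8\pi(m_1+m_2)-2m_1m_2+m_2^2
\]
is positive at all non-zero vertices of the box. However, for $M_1>4\pi$ we have $\Lambda(M_1,M_1-4\pi)=8\pi M_1-(M_1-4\pi)^2$, and $\Psi$ is bounded below if and only if $M_1\leq(8+4\sqrt3)\pi$. The sub-population which collapses contains only a fraction of the second species, so no test on whole species can detect it.
\end{exm}

Next we consider the whole space. Let $\Psi_{\rr^d}$ be the functional \eqref{Psi} with Lebesgue measure on $\rr^d$ and $P=\emptyset$. It is defined on the class $\Gamma_\bM(\rr^d)$ of non-negative densities with masses $M_\al$ such that $n_\al\log n_\al$ and $n_\al\log(1+|x|^2)$ are integrable.

\begin{thm}[The whole space]\label{thm:space}
Let $\bB$ be any real symmetric matrix.

a) $\Psi_{\rr^d}$ is bounded below if and only if $\Lambda(\bM)=0$ and $\Lambda$ is admissible.

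b) The infimum is attained if $\Lambda(\bM)=0$, $\Lambda>0$ on $[\bz,\bM]\setminus\{\bz,\bM\}$, and $(\bB\bM)_\al>2\pi d$ for all $\al$.
\end{thm}

We turn to the dual inequalities. Let $\Sigma$ be a closed connected Riemannian surface with area element $dA$, let $\sigma$ be the normalized area, and let $\dot H^1$ be the space of functions in $H^1(\Sigma)$ with mean zero.

\begin{thm}[Singular Liouville systems]\label{thm:Liouville}
Let $\bB$ be positive definite. Let $h_\al$ be measurable weights comparable to $\prod_{p\in P}\dist(\cdot,p)^{a_\al(p)}$, where $a_\al(p)>-2$. Then
\[
F[\mathbf u]:=\frac12\sum_{\al,\beta}(\bB^{-1})_{\al\beta}\int_\Sigma\nabla u_\al\cdot\nabla u_\beta\,dA-\sum_\al M_\al\log\int_\Sigma h_\al e^{u_\al}d\sigma
\]
is bounded below on $(\dot H^1)^{\II}$ if and only if $\Lambda_x(\bM_\JJ)\geq0$ for all $x\in\Sigma$ and $\JJ\subset\II$.
\end{thm}

The new part of this statement, compared with \cite{Bat}, is that equality is allowed whatever the signs of the couplings.

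Finally, let $\PP\neq\delta_0$ be a Borel probability measure on $[-1,1]$, the distribution of the vortex intensities. For $\lambda>0$ consider
\begin{equation}\label{J}
J_\lambda[v]:=\frac12\int_\Sigma|\nabla v|^2dA-\lambda\int_{[-1,1]}\log\Big(\int_\Sigma e^{\al v}d\sigma\Big)d\PP(\al),\qquad v\in\dot H^1.
\end{equation}
By \cite{RS}, $J_\lambda$ is bounded below for $\lambda<\bar\lambda$ and unbounded below for $\lambda>\bar\lambda$, where
\[
\bar\lambda:=\inf\Big\{8\pi\PP(K)\Big(\int_K\al\,d\PP\Big)^{-2}\ \Big|\ K\text{ Borel},\ \int_K\al\,d\PP\neq0\Big\}.
\]
The endpoint is governed by the function
\begin{equation}\label{H}
H_\lambda(w):=\pi w^2-\lambda\int_{[-1,1]}(\al w-2)_+\,d\PP(\al),\qquad w\in\rr.
\end{equation}
It is the minimum over $K$ of $\pi w^2-\lambda\int_K(\al w-2)d\PP$. Minimizing in $w$ first shows that $H_\lambda\geq0$ on $\rr$ if and only if $\lambda\leq\bar\lambda$.

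\begin{thm}[Vortices with distributed intensities]\label{thm:vortex}
The functional $J_\lambda$ is bounded below if and only if
\begin{equation}\label{logint}
H_\lambda\geq0\ \text{ on }\rr\qquad\text{and}\qquad\int_\rr\log^-H_\lambda(w)\,dw<\infty.
\end{equation}
In particular, the inequality holds at $\lambda=\bar\lambda$ if and only if $\log H_{\bar\lambda}\in L^1_{loc}(\rr)$.
\end{thm}

For $\lambda<\bar\lambda$ we have $H_\lambda(w)\geq(1-\lambda/\bar\lambda)\pi w^2$, so the result of \cite{RS} is included. At the endpoint, both outcomes occur.

\begin{exm}[{\bf Uniformly distributed intensities}]
If $\PP$ is Lebesgue measure on $[0,1]$, then $H_{27\pi}(w)=\pi w^2$ for $w\leq2$ and $H_{27\pi}(w)=\pi(w-6)^2(2w-3)/(2w)$ for $w\geq2$. Hence $\bar\lambda=27\pi$, and $J_{27\pi}$ is bounded below.
\end{exm}

\begin{exm}[{\bf Failure at the endpoint}]
Let $E\subset[4,\infty)$ be compact and non-empty. The function $f(w):=\pi\max_{e\in E\cup\{0\}}(2ew-e^2)$ is convex, vanishes for $w\leq2$, and is affine for large $w$. Define $\lambda\PP$ as the image of the measure $\frac u2f''(du)$ under $u\mapsto2/u$. Then
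\[
H_\lambda(w)=\pi w^2-f(w)=\pi\dist(w,E\cup\{0\})^2.
\]
This function is non-negative and vanishes at a non-zero point, so $\lambda=\bar\lambda$. The choice $E=[4,8]$ gives
\[
d\PP=\tfrac14\delta_1+\tfrac18\al^{-3}\mathbf 1_{[1/4,1/2]}\,d\al,\qquad\bar\lambda=32\pi,\qquad\inf J_{\bar\lambda}=-\infty.
\]
If instead $E$ is the closure of an increasing sequence with gaps $1/(i\log^2i)$, $i\geq2$, then $\PP$ is purely atomic, and again $\inf J_{\bar\lambda}=-\infty$.
\end{exm}

Section 2 collects two computations and proves Theorem \ref{thm:collapse}. Section 3 contains the main estimate, for an arbitrary family of species, and the proofs of Theorem \ref{thm:lower} and Corollary \ref{cor:vertices}. Sections 4, 5 and 6 treat the whole space, Liouville systems and the vortex gas. Two classical devices enter the main estimate: averaging over translated dyadic grids, as in Garnett \& Jones \cite{GJ}, and writing a singular kernel as a superposition over scales, as in Fefferman \& de la Llave \cite{FL}.

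\subsection{Notations}
The symbols $C$ and $O(1)$ denote quantities bounded in terms of the data of the problem, uniformly in the densities and in the dyadic grid. Inequalities between vectors hold componentwise. We write $\log^\pm t:=\max\{\pm\log t,0\}$, with $\log^-0=\infty$ and $0\log0=0$. The first sum in \eqref{Psi} is denoted by $S[\bn]$, and $N:=\sum_\al n_\al$ is the total density.

\section{Preliminaries}
We shall often use the Gibbs inequality. If $N\geq0$ has mass $\mu>0$ on a Borel set $E$, then
\begin{equation}\label{Gibbs}
\int_ENf\,d\sigma\leq\int_EN\log\frac N\mu\,d\sigma+\mu\log\int_Ee^f\,d\sigma,
\end{equation}
with equality when $N$ is proportional to $e^f$. Taking $f(y)=\frac d2\log^+\frac1{|x-y|}$ and using the upper bound in \eqref{regular}, we get
\begin{equation}\label{potential}
\sup_{x\in X}\int N(y)\,\big|\log|x-y|\big|\,d\sigma(y)<\infty\qquad\text{whenever }N\log N\in L^1(\sigma).
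\end{equation}
Thus all the integrals in \eqref{Psi} converge absolutely.

Our first computation replaces the logarithm by a count of cubes. For $\xi\in[0,1)^D$, the cubes of \emph{generation} $j\geq0$ in the grid $\mathcal D^\xi$ are the sets $\xi+2^{-j}(k+[0,1)^D)$, $k\in\mathbb Z^D$. Let $K^\xi(x,y)$ be the number of cubes of $\mathcal D^\xi$ which contain both $x$ and $y$.

\begin{lem}\label{lem:average}
For distinct $x,y\in X$ we have $K^\xi(x,y)\leq1+\log_2^+(\sqrt D/|x-y|)$, and
\[
\log2\int_{[0,1)^D}K^\xi(x,y)\,d\xi=-\log|x-y|+O(1).
\]
\end{lem}
\begin{proof}
The first bound holds because a cube of generation $j$ has diameter $\sqrt D\,2^{-j}$. The set of $\xi$ for which $x$ and $y$ share a cube of generation $j$ has measure $\prod_i(1-2^j|x_i-y_i|)_+$. Put $\rho=\max_i|x_i-y_i|$. The product vanishes if $2^j\rho\geq1$, and otherwise it lies between $1-D2^j\rho$ and $1$. Its sum over $j$ therefore differs from $\#\{j\geq0\,|\,2^j\rho<1\}$ by at most $2D$. Since $X$ is bounded, that number is $-\log_2|x-y|+O(1)$.
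\end{proof}

The error in Lemma \ref{lem:average} is bounded from both sides. This is what makes the signs of the couplings harmless. The second computation gives the free energy of a nested family of sub-populations.

\begin{lem}\label{lem:nested}
Fix $x_0\in X$. There is a constant $c_1>0$ with the following property. For every finite sequence $\bM=\bm_0\geq\bm_1\geq\dots\geq\bm_{J+1}=\bz$, with increments $\be_j:=\bm_j-\bm_{j+1}$, there is a bounded $\bn\in\Gamma_\bM(X)$ such that
\begin{equation}\label{nested}
\Psi[\bn]=c_1\sum_{j=1}^J\Lambda_{x_0}(\bm_j)+\sum_{j=0}^J\sum_\al e_{j,\al}\log e_{j,\al}+O(1).
\end{equation}
The error is uniform in the sequence and in $J$.
\end{lem}
\begin{proof}
Choose $r_0\leq1$ so that $B(x_0,2r_0)$ contains no point of $P\setminus\{x_0\}$, and choose $\kappa\in(0,1)$ with $C_0^2\kappa^d\leq1/2$. Put $\ell=\log(1/\kappa)$ and $r_j=r_0\kappa^j$. By \eqref{regular}, the annulus $A_j=B(x_0,r_j)\setminus B(x_0,r_{j+1})$ has measure comparable to $r_j^d$. Let $u_j=\mathbf 1_{A_j}/\sigma(A_j)$. We claim that
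\[
-\iint u_i(x)\log|x-y|\,u_j(y)\,d\sigma d\sigma=\ell\min\{i,j\}+O(1).
\]
Let $i\leq j$. The lower bound follows from $|x-y|\leq2r_i$. The upper bound follows from
\[
\int u_i(x)\log^+\frac{r_i}{|x-y|}\,d\sigma(x)\leq Cr_i^{-d}\int_0^\infty\sigma(B(y,r_ie^{-t}))\,dt\leq C.
\]
In addition, $\log u_j=d\ell j+O(1)$ and $-\log|x-x_0|=\ell j+O(1)$ on $A_j$, while the other sources contribute $O(1)$. Take $\bn=\sum_{j=0}^J\be_ju_j$. Since
\[
\sum_jj\,\be_j=\sum_{j\geq1}\bm_j,\qquad\sum_{i,j}\min\{i,j\}\lan\bB\be_i,\be_j\ran=\sum_{j\geq1}\lan\bB\bm_j,\bm_j\ran,
\]
we obtain \eqref{nested} with $c_1=\ell/4\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:collapse}]
Suppose that $\Lambda_{x_0}(\bm)<0$ for some $\bm\in[\bz,\bM]$. Take $\bm_1=\dots=\bm_J=\bm$ in Lemma \ref{lem:nested}. Then $\Psi[\bn]=c_1J\Lambda_{x_0}(\bm)+O(1)\to-\infty$.

Suppose next that $\Lambda_{x_0}$ vanishes on the rising segment from $\bm$ to $\bm+\bv$. Take $J=T+1$ and $\bm_j=\bm+(1-\frac{j-1}T)\bv$ for $1\leq j\leq J$. The first sum in \eqref{nested} vanishes, and $\be_j=\bv/T$ for $1\leq j\leq T$. Hence $\Psi[\bn]=-|\bv|\log T+O(1)\to-\infty$.
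\end{proof}

\section{Lower bound for critical and subcritical masses}
In the first two subsections $(\II,\tau)$ is an arbitrary finite measure space. The functions $M_\al$, $b_{\al\beta}=b_{\beta\al}$ and $a_\al(p)$ are bounded and measurable, and all sums over species stand for integrals with respect to $\tau$. The densities are jointly measurable, with $n\log n\in L^1(\tau\otimes\sigma)$. By Jensen's inequality,
\begin{equation}\label{total}
S[\bn]\geq\int N\log N\,d\sigma-|\bM|\log\tau(\II).
\end{equation}
For a Borel set $Q$, let $\bm(Q):=\int_Q\bn\,d\sigma\in[\bz,\bM]$ be the sub-population located in $Q$. Only the upper bound in \eqref{regular} is used in this section.

\subsection{A priori estimate on light cubes}
Set $c:=\frac{\log2}{4\pi}$, and fix $\ep_0\in(0,1]$ with $\ep_0\sup|b_{\al\beta}|\leq2\pi d$. In a cube of mass at most $\ep_0$, the entropy absorbs the interaction at all smaller scales.

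\begin{lem}\label{lem:light}
Let $Q\in\mathcal D^\xi$ have generation $j$ and mass $\mu:=|\bm(Q)|\leq\ep_0$. Then
\[
\int_QN\log N\,d\sigma-c\sum_{Q'\subseteq Q}\lan\bB\bm(Q'),\bm(Q')\ran\geq\mu\log\mu+(d\log2)\,j\mu-C\mu,
\]
where the sum runs over the cubes of $\mathcal D^\xi$ contained in $Q$.
\end{lem}
\begin{proof}
We may assume that $\mu>0$. Let $K_Q(x,y)$ be the number of cubes $Q'\subseteq Q$ which contain both $x$ and $y$. A cube of generation $j+i$ has measure at most $C2^{-d(j+i)}$. So, for $x\in Q\cap X$,
\[
\int_Q2^{dK_Q(x,y)/2}\,d\sigma(y)\leq C\sum_{i\geq0}2^{d(i+1)/2}\,2^{-d(j+i)}\leq C2^{-dj}.
\]
Apply \eqref{Gibbs} on $Q$ with $f=\frac{d\log2}2K_Q(x,\cdot)$, and average over $x\in Q$ with respect to $\mu^{-1}N\,d\sigma$. This gives
\[
\frac{d\log2}{2\mu}\sum_{Q'\subseteq Q}|\bm(Q')|^2\leq\int_QN\log N\,d\sigma-\mu\log\mu-(d\log2)\,j\mu+C\mu.
\]
The lemma follows, since $c\sup|b_{\al\beta}|\leq\frac{d\log2}{2\mu}$ by the choice of $\ep_0$.
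\end{proof}

\subsection{The chain criterion}
A \emph{chain} is a family $\bm(s)\in[\bz,\bM]$, indexed by an interval, such that $|\bm(s)|=s$ and $\bm(s)\leq\bm(s')$ for $s\leq s'$. The following proposition is the main estimate of the paper.

\begin{pro}\label{pro:chain}
Let $0<s_*\leq|\bM|$, $r_*>0$ and $\Theta<\infty$. Assume that for every $x\in X$ the function $\Lambda_x$ is non-negative on $\{\bm\in[\bz,\bM]\,|\,|\bm|\leq s_*\}$, and that
\begin{equation}\label{chain}
\int\log^-\Lambda_x(\bm(s))\,ds\leq\Theta\qquad\text{for every chain in this set}.
\end{equation}
Then $\Psi$ is bounded below on the set of $\bn\in\Gamma_\bM(X)$ for which every Borel set of diameter at most $r_*$ carries total mass at most $s_*$. In particular, if $s_*=|\bM|$, it is bounded below on $\Gamma_\bM(X)$.
\end{pro}

\begin{proof}
A dilation of $\rr^D$ changes $\Psi$ by a constant and preserves the upper bound in \eqref{regular}, up to the value of $C_0$. We may therefore assume that $r_*\geq\sqrt D$ and that the points of $P$ are more than $\sqrt D$ apart. Every dyadic cube then has mass at most $s_*$ and contains at most one source. There are four steps.

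\step1 Reduction to one grid. By Lemma \ref{lem:average} and \eqref{total}, we have $\Psi[\bn]\geq\int\Psi^\xi\,d\xi-C$, where
\[
\Psi^\xi:=\int N\log N\,d\sigma-c\sum_{Q\in\mathcal D^\xi}\lan\bB\bm(Q),\bm(Q)\ran+4\pi c\sum_{p\in P}\ \sum_{Q\in\mathcal D^\xi,\ Q\ni p}\lan\ba(p),\bm(Q)\ran.
\]
The series converge absolutely, with bounds independent of $\xi$, by \eqref{potential} and the first part of Lemma \ref{lem:average}. It suffices to prove $\Psi^\xi\geq-C$ for each $\xi$. From now on we consider only the cubes of $\mathcal D^\xi$ which meet $X$.

\step2 Removal of the light cubes. Call a cube $R$ \emph{heavy} if $|\bm(R)|>\ep_0$ or $R\cap P\neq\emptyset$, and \emph{light} otherwise. All ancestors of a heavy cube are heavy. Each generation has at most
\[
k_0:=\#P+|\bM|/\ep_0
\]
heavy cubes. Since $N\in L^1(\sigma)$, only finitely many cubes have mass greater than $\ep_0$. Hence the family $\mathcal S$ of maximal light cubes covers $X\setminus P$, and its members are disjoint. Write $j(Q)$ for the generation of $Q$, and $\mu_Q=|\bm(Q)|$. A cube $Q\in\mathcal S$ is contained in exactly $j(Q)$ heavy cubes, so
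\begin{equation}\label{count}
\sum_{Q\in\mathcal S}j(Q)\mu_Q=\sum_{R\text{ heavy}}|\bm(R)|<\infty.
\end{equation}
The series $\sum_{\mathcal S}\mu_Q\log\mu_Q$ also converges. Indeed, $0\leq-\mu_Q\log\mu_Q\leq j(Q)\mu_Q+e^{-j(Q)}$, and $\mathcal S$ has a bounded number of cubes in each generation.

Now sum Lemma \ref{lem:light} over $\mathcal S$, and use \eqref{count} together with $d\log2=4\pi dc$. We find
\begin{equation}\label{heavy}
\Psi^\xi\geq c\sum_{R\text{ heavy}}\Lambda_R(\bm(R))+\sum_{Q\in\mathcal S}\mu_Q\log\mu_Q-C.
\end{equation}
Here $\Lambda_R:=\Lambda_p$ if $R$ contains the source $p$, and $\Lambda_R:=\Lambda$ if it contains none.

For a heavy cube $R$, let $\be_R$ be the sub-population located in its light children, and put $\delta_R=|\be_R|$, so that $\sum_R\delta_R\leq|\bM|$. There are at most $2^D$ children. By convexity, the light children of $R$ contribute at least $\delta_R\log(2^{-D}\delta_R)$ to the second sum in \eqref{heavy}. The remaining cubes of $\mathcal S$ have generation $0$, and their number is bounded. Therefore
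\begin{equation}\label{heavy2}
\Psi^\xi\geq\sum_{R\text{ heavy}}\Big(c\,\Lambda_R(\bm(R))+\delta_R\log\delta_R\Big)-C.
\end{equation}

\step3 Estimate of a single term. Let $I_R$ be the segment from $\bm(R)-\be_R$ to $\bm(R)$, parametrized by total mass. We claim that
\begin{equation}\label{single}
c\,\Lambda_R(\bm(R))+\delta_R\log\delta_R\geq-C\delta_R-\int_{I_R}\log^-\Lambda_R\,ds.
\end{equation}
If $\delta_R=0$, this is the assumption $\Lambda_R\geq0$. Suppose that $\delta_R>0$. Let $L>0$ be a common Lipschitz constant of the functions $\Lambda_x$ on $[\bz,\bM]$ for the norm of $L^1(\tau)$, and put $y=c(\Lambda_R(\bm(R))+L\delta_R)>0$. Then $\Lambda_R\leq y/c$ on $I_R$. Since $y/\delta_R\geq\log(y/\delta_R)$, we get
\[
y+\delta_R\log\delta_R\geq\delta_R\log y\geq\delta_R\log c-\int_{I_R}\log^-\Lambda_R\,ds,
\]
which proves \eqref{single}.

\step4 Summation along chains. We split the heavy cubes into at most $k_0$ families. Each family is totally ordered by inclusion, and $\Lambda_R$ is the same function for all its members.

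For each $p\in P$, the cubes containing $p$ form one family. The other heavy cubes are finite in number, so each of them contains a minimal heavy cube. The minimal heavy cubes are disjoint and have mass greater than $\ep_0$, so there are at most $|\bM|/\ep_0$ of them. Enumerate them, and assign each remaining heavy cube to the first minimal cube that it contains. This defines the other families.

If $R'\subsetneq R$ are both heavy, then $R'$ lies in a heavy child of $R$, and so
\[
\bm(R')\leq\bm(R)-\be_R.
\]
Consequently, any finitely many segments $I_R$ from the same family can be joined by further segments into one chain, in which they have disjoint interiors. By \eqref{chain}, the integrals in \eqref{single} add up to at most $\Theta$ over each family. Inserting this in \eqref{heavy2} gives $\Psi^\xi\geq-C-k_0\Theta$.
\end{proof}

\subsection{Finitely many species}
For finite $\II$, admissibility implies \eqref{chain}. We use the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR} in the following form. If a polynomial $q$ is non-negative on a box and has a non-empty zero set $Z$ there, then $\dist(\cdot,Z)\leq Cq^{\vartheta}$ on the box, for some $\vartheta>0$.

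\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix $x$, and let $Z\ni\bz$ be the zero set of $\Lambda_x$ in $[\bz,\bM]$. Consider a face $F$ of the box, of any dimension from $0$ to $|\II|$, whose relative interior contains a point $\bm_F\in Z$. Let $A_F$ be the set of critical points of the restriction of $\Lambda_x$ to the affine hull of $F$. Since $\Lambda_x$ has degree at most two, $A_F$ is an affine subspace on which $\Lambda_x$ is constant. All the zeros in the relative interior of $F$ are minima, so they belong to $A_F$. It follows that $\Lambda_x=0$ on $A_F$, and that $Z\subset\bigcup_FA_F$.

The linear space $V_F=A_F-\bm_F$ contains no non-zero vector $\bv\geq\bz$. Otherwise $\Lambda_x$ would vanish on a short rising segment starting at $\bm_F$. By compactness and homogeneity,
\begin{equation}\label{transversal}
|\bv|\leq C\dist(\bv,V_F)\qquad\text{for all }\bv\geq\bz.
\end{equation}

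Let $\bm(s)$ be a chain and let $\eta>0$. If $\Lambda_x(\bm(s))\leq\eta$, then $\bm(s)$ is within distance $C\eta^\vartheta$ of some $A_F$. If $s<s'$ both have this property with the same $F$, then \eqref{transversal} gives
\[
s'-s=|\bm(s')-\bm(s)|\leq C\eta^\vartheta.
\]
There are finitely many faces, so the set $\{s\,|\,\Lambda_x(\bm(s))\leq\eta\}$ has Lebesgue measure at most $C\eta^\vartheta$, uniformly in the chain. Hence
\[
\int\log^-\Lambda_x(\bm(s))\,ds\leq C\int_0^\infty e^{-\vartheta t}dt<\infty.
\]
Proposition \ref{pro:chain}, with $s_*=|\bM|$ and counting measure on $\II$, completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vertices}]
Since $b_{\al\al}\geq0$, the polynomial $\Lambda_x$ is concave in each variable separately, so it attains its minimum over the box at a vertex. Thus the first line of \eqref{SW} is equivalent to $\Lambda_x\geq0$. Assume that it holds.

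If the second line fails for some $\JJ$ and $\al$, then $\Lambda_x$ is affine on the edge from $\bM_{\JJ\setminus\{\al\}}$ to $\bM_\JJ$ and vanishes at both ends. This edge is a rising segment.

Conversely, suppose that $\Lambda_x$ vanishes on a rising segment with direction $\bv$ and midpoint $\bm$. Pick $\al$ with $v_\al>0$, so that $0<m_\al<M_\al$. As a function of the coordinate $\al$ alone, $\Lambda_x$ is concave and non-negative and has an interior zero. It is therefore identically zero, and $b_{\al\al}=0$. The sum $\Lambda_x|_{m_\al=0}+\Lambda_x|_{m_\al=M_\al}$ is then a non-negative, separately concave function of the other coordinates which has a zero. So it vanishes at a vertex, and the second line of \eqref{SW} fails.

The corollary now follows from Theorems \ref{thm:lower} and \ref{thm:collapse}.
\end{proof}

\section{The inequality in the whole space}
In this section we prove Theorem \ref{thm:space}. The point at infinity plays the role of a source.

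\begin{proof}[Proof of Theorem \ref{thm:space} a)]
The dilation $\bn\mapsto t^d\bn(t\,\cdot)$ adds $\frac{\log t}{4\pi}\Lambda(\bM)$ to $\Psi_{\rr^d}$, so the condition $\Lambda(\bM)=0$ is necessary. Admissibility is necessary by Theorem \ref{thm:collapse}, applied to the closed unit ball.

For sufficiency, let $x\mapsto\hat x\in S^d$ be the inverse stereographic projection with pole $p$, and let $\sigma$ be the uniform probability measure on $S^d$. With $q:=|\hat x-p|=2(1+|x|^2)^{-1/2}$, we have
\[
|\hat x-\hat y|=\tfrac12|x-y|\,q(x)q(y),\qquad d\sigma=c_d\,q^{2d}dx.
\]
Write $n_\al\,dx=\rho_\al\,d\sigma$. By \eqref{potential}, this is a bijection from $\Gamma_\bM(\rr^d)$ onto $\Gamma_\bM(S^d)$. Substitution shows that $\Psi_{\rr^d}[\bn]$ equals $\Psi[\boldsymbol\rho]$ plus a constant, where $P=\{p\}$ and
\[
a_\al(p)=\frac{(\bB\bM)_\al}{2\pi}-2d.
\]
The polynomial attached to the pole is
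\begin{equation}\label{pole}
\Lambda_p(\bm)=-4\pi d|\bm|+2\lan\bB\bM,\bm\ran-\lan\bB\bm,\bm\ran=\Lambda(\bM-\bm)-\Lambda(\bM).
\end{equation}
The map $\bm\mapsto\bM-\bm$ preserves the box and the family of rising segments. So if $\Lambda(\bM)=0$ and $\Lambda$ is admissible, then $\Lambda_p$ is admissible as well, and Theorem \ref{thm:lower} applies.
\end{proof}

For part b) we split the entropy into two portions, as in \cite{HT}. One portion absorbs the interaction, and the other gives compactness.

\begin{proof}[Proof of Theorem \ref{thm:space} b)]
The functional is invariant under translations and dilations. We may thus choose a minimizing sequence whose total densities satisfy
\[
\sup_{x\in\rr^d}\int_{B(x,1)}N\,dy=\int_{B(0,1)}N\,dy=\tfrac12|\bM|.
\]
Transfer it to the sphere, and call it $\boldsymbol\rho^k$. A subset of $S^d$ of sufficiently small diameter $r_*$ either misses the image of $B(0,1)$ or lies in the image of some unit ball. In both cases it carries mass at most $s_*:=|\bM|/2$.

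On $\{\bm\in[\bz,\bM]\,|\,|\bm|\leq s_*\}$, the polynomials $\Lambda$ and $\Lambda_p$ are positive except at the origin. By \eqref{pole} and the hypothesis $(\bB\bM)_\al>2\pi d$, their linear parts have positive coefficients. Hence both are at least $c_2|\bm|$ on this set, for some $c_2>0$. Choose $\theta\in(0,1)$ with $4\pi d(1-\theta)\leq c_2/2$, and write
\[
\Psi=(1-\theta)S+\theta\Psi',
\]
where $\Psi'$ is the functional with data $\bB/\theta$ and $\ba/\theta$. Its polynomials satisfy
\[
\Lambda'_x(\bm)=\theta^{-1}\big(\Lambda_x(\bm)-4\pi d(1-\theta)|\bm|\big)\geq\tfrac12c_2|\bm|,\qquad|\bm|\leq s_*.
\]
By Proposition \ref{pro:chain}, $\Psi'[\boldsymbol\rho^k]\geq-C$, and therefore $S[\boldsymbol\rho^k]\leq C$. The sequence is uniformly integrable, and a subsequence converges weakly in $L^1$ to some $\boldsymbol\rho\in\Gamma_\bM(S^d)$.

The first and last terms of \eqref{Psi} combine into $\sum_\al\int\rho_\al\log(\rho_\al/q^{a_\al(p)})\,d\sigma$. Since $a_\al(p)>-d$, this is a sum of relative entropies with respect to finite measures, so it is weakly lower semicontinuous. In the interaction term, the kernel $\log\max\{|x-y|,r\}$ is continuous and passes to the limit. For the remainder, the inequality $uv\leq u\log^+u+e^v$ gives
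\[
\frac d2\iint\rho_\al^k(x)\rho_\beta^k(y)\log^+\frac r{|x-y|}\,d\sigma d\sigma\leq\Big(\sup_y\int_{B(y,r)}\rho_\al^k\,d\sigma\Big)\int\rho_\beta^k\log^+\rho_\beta^k\,d\sigma+Cr^d.
\]
The right side tends to $0$ with $r$, uniformly in $k$, and the same estimate holds for $\boldsymbol\rho$. So the interaction term converges, and $\boldsymbol\rho$ is a minimizer.
\end{proof}

\section{Moser-Trudinger inequality for singular Liouville systems}
We pass to the dual form by the usual argument; compare \cite{SW1,RS}. Embed $\Sigma$ smoothly in some $\rr^D$. Its Green function satisfies
\begin{equation}\label{Green}
G(x,y)=-\frac1{2\pi}\log|x-y|+O(1).
\end{equation}
For $f\in L^r(\sigma)$ with $r>1$, put $Gf:=\int G(\cdot,y)f(y)\,d\sigma(y)\in\dot H^1$.

\begin{proof}[Proof of Theorem \ref{thm:Liouville}]
Consider
\[
L[\mathbf u,\bn]:=\frac12\sum_{\al,\beta}(\bB^{-1})_{\al\beta}\int\nabla u_\al\cdot\nabla u_\beta\,dA-\sum_\al\int u_\al n_\al\,d\sigma+\sum_\al\int n_\al\log\frac{n_\al}{M_\al h_\al}\,d\sigma.
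\]
By \eqref{Gibbs}, $F[\mathbf u]\leq L[\mathbf u,\bn]$ for $\bn\in\Gamma_\bM(\Sigma)$, with equality when each $n_\al$ is proportional to $h_\al e^{u_\al}$. For smooth $\mathbf u$ these optimal densities belong to some $L^r$ with $r>1$, because $a_\al(p)>-2$.

On the other hand, $\bB$ is positive definite. So for $\bn\in L^r$ the minimum of $L[\cdot,\bn]$ is attained at $u_\al=\sum_\beta b_{\al\beta}Gn_\beta$, and by \eqref{Green} it equals $\Psi[\bn]+O(1)$.

It follows that $F[\mathbf u]\geq\inf\Psi-C$ for smooth $\mathbf u$, and by density for all $\mathbf u$. It also follows that $\inf F\leq\Psi[\bn]+C$ for every bounded $\bn\in\Gamma_\bM(\Sigma)$. By Theorems \ref{thm:lower} and \ref{thm:collapse}, $F$ is bounded below exactly when $\Psi$ is. Since all $b_{\al\al}>0$, condition \eqref{SW} reduces to its first line.
\end{proof}

\section{The vortex gas with a continuum of species}
In this section we prove Theorem \ref{thm:vortex}, writing $H=H_\lambda$. Note that $H(w)=\pi w^2$ for $|w|\leq2$. Also $H(w)\geq\pi w^2-\lambda|w|$, so we can fix $W>2$ such that $H\geq1$ for $|w|\geq W$.

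\subsection{Sufficiency of the logarithmic integral}
Assume \eqref{logint}. We apply Proposition \ref{pro:chain} with
\[
X=\Sigma,\quad d=2,\quad P=\emptyset,\quad(\II,\tau)=([-1,1],\PP),\quad M_\al=\lambda,\quad b_{\al\beta}=\al\beta.
\]
Let $\gamma(\bm):=\int\al\,m_\al\,d\PP$ be the circulation of a sub-population, so that $\Lambda(\bm)=8\pi|\bm|-\gamma(\bm)^2$. For $0\leq s\leq\lambda$, define
\[
\gamma_\pm(s):=\sup\{\pm\gamma(\bm)\,|\,\bm\in[\bz,\bM],\ |\bm|\leq s\},\qquad\Lambda_\pm(s):=8\pi s-\gamma_\pm(s)^2.
\]
Then
\begin{equation}\label{profile}
\Lambda(\bm)\geq\min\{\Lambda_+(|\bm|),\Lambda_-(|\bm|)\}.
\end{equation}
The functions $\gamma_\pm$ are concave and non-decreasing, and $0\leq\gamma_\pm(s)\leq s$. In particular, they are Lipschitz.

For $|\bm|\leq s$ and any $w$, we have $\lambda\int(\al w-2)_+d\PP\geq w\gamma(\bm)-2s$. Choosing $w=\pm\gamma_\pm(s)/2\pi$ and taking the supremum over $\bm$ gives
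\begin{equation}\label{profile2}
\Lambda_\pm(s)\geq4\pi H\Big(\pm\frac{\gamma_\pm(s)}{2\pi}\Big)\geq0.
\end{equation}

By concavity, there is $s_0\in[0,\lambda]$ such that $\gamma_+'\geq2\pi/\lambda$ almost everywhere on $(0,s_0)$ and $\gamma_+'\leq2\pi/\lambda$ almost everywhere on $(s_0,\lambda)$. On the first interval we use \eqref{profile2} and the substitution $w=\gamma_+(s)/2\pi$:
\[
\int_0^{s_0}\log^-\Lambda_+(s)\,ds\leq\lambda\int_0^\infty\log^-H(w)\,dw<\infty.
\]
On the second interval, $\Lambda_+'=8\pi-2\gamma_+\gamma_+'\geq4\pi$, so $\Lambda_+(s)\geq4\pi(s-s_0)$. Thus $\log^-\Lambda_+$ is integrable on $(0,\lambda)$. The same argument applies to $\Lambda_-$. By \eqref{profile}, the hypotheses of Proposition \ref{pro:chain} hold with $s_*=\lambda$, and $\Psi$ is bounded below.

Now let $v\in\dot H^1$ be smooth. Put $n_\al=\lambda e^{\al v}/\int e^{\al v}d\sigma$ and $\omega=\int\al\,n_\al\,d\PP$, so that $\int|\omega|\,d\sigma\leq\lambda$. By the equality case of \eqref{Gibbs} and by \eqref{Green},
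\begin{align*}
J_\lambda[v]&=\frac12\int|\nabla v|^2dA-\int v\,\omega\,d\sigma+S[\bn]-\lambda\log\lambda\\
&\geq S[\bn]-\frac12\int\omega\,G\omega\,d\sigma-\lambda\log\lambda\geq\Psi[\bn]-C\geq-C.
\end{align*}
The bound extends to $\dot H^1$ by density.

\subsection{Necessity of the logarithmic integral}
Replacing $(v,\al)$ by $(-v,-\al)$ reflects $H$. It is therefore enough to show that $J_\lambda$ is unbounded below if \eqref{logint} fails on the half-line $w>0$.

\step1 Test functions. Let $z$ be an isothermal coordinate on a disc $\{|z|<2\}$ in $\Sigma$. Given slopes $0<w_0<\dots<w_k$ and durations $T_0,\dots,T_k>0$, we define a concave piecewise affine function $V$ on $[0,\infty)$. It starts from $V(0)=0$, has slope $w_k$ for a time $T_k$, then slope $w_{k-1}$ for a time $T_{k-1}$, and so on down to $w_0$. After that it is constant.

Put $v=V(\log\frac1{|z|})$ for $|z|<1$, and $v=0$ elsewhere. Then $\frac12\int|\nabla v|^2dA=\pi\sum_iT_iw_i^2$. Since $0\leq v\leq w_k\log^+\frac1{|z|}$, the mean $\bar v$ is bounded in terms of $w_k$.

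For $\al\leq0$ we simply use $\int e^{\al v}d\sigma\geq1/C$. For $\al>0$, the function $\phi_\al(t):=\al V(t)-2t$ is concave, and its maximum is $\Phi_\al=\sum_iT_i(\al w_i-2)_+$. In polar coordinates,
\[
\int e^{\al v}d\sigma\geq\frac1C\,e^{\Phi_\al}\,\ell_\al,\qquad\ell_\al:=\int_0^\infty e^{\phi_\al(t)-\Phi_\al}dt.
\]
Here $\ell_\al\geq1/2$, because $\phi_\al'\geq-2$. Recalling \eqref{H}, we obtain
\begin{equation}\label{test}
J_\lambda[v-\bar v]\leq\sum_iT_iH(w_i)-\lambda\int_{(0,1]}\log\ell_\al\,d\PP+C,
\end{equation}
where $C$ depends on the test function only through an upper bound for $w_k$.

If $H(w_0)<0$ for some $w_0>0$, we use this single slope and let $T_0\to\infty$. From now on we assume that $H\geq0$ on $[0,\infty)$ and that $\int_0^\infty\log^-H\,dw=\infty$. Applying the previous argument on the other half-line, we may also assume that $H\geq0$ on all of $\rr$.

\step2 Choice of the slopes. The function $H(w)-\pi w^2$ is concave. So if $H'(w)$ denotes a one-sided derivative, then
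\[
0\leq H(w+u)\leq H(w)+H'(w)u+\pi u^2\qquad\text{for all }u\in\rr.
\]
This yields the Glaeser-type inequality $|H'|\leq2\sqrt{\pi H}$, and shows that $\sqrt H$ is $\sqrt\pi$-Lipschitz.

For $0<\ep\leq1$, put $g=\sqrt H+\ep$. Define
\[
w_0=1,\qquad w_{i+1}=w_i+\tfrac14g(w_i),\qquad T_i=\frac1{w_{i+1}-w_i}=\frac4{g(w_i)},
\]
and let $k$ be the last index with $w_k\leq W$. Then $w_{k+1}\leq C$, uniformly in $\ep$, and
\begin{equation}\label{cost}
\sum_{i=0}^kT_iH(w_i)\leq4\sum_{i=0}^kg(w_i)=16(w_{k+1}-w_0)\leq C.
\end{equation}

Suppose that $\al\in(0,1]$ and $2/\al\in[w_i,w_{i+1})$. Then $\phi_\al$ attains its maximum at the beginning of the time interval on which $V$ has slope $w_i$. During that interval it decreases by
\[
T_i(2-\al w_i)\leq T_i(w_{i+1}-w_i)=1.
\]
Hence $\ell_\al\geq T_i/e$. The Lipschitz bound gives $g(2/\al)\geq g(w_i)/2$, and so $T_i\geq1/g(2/\al)$.

Let $h:=\log^-g$ on $[1,\infty)$ and $h:=0$ elsewhere. This is a Lipschitz function supported in $[2,W]$. We have shown that $\log\ell_\al\geq h(2/\al)-1$ for all $\al\in(0,1]$. By \eqref{test} and \eqref{cost},
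\begin{equation}\label{gain}
\inf J_\lambda\leq C-\lambda\int_{(0,1]}h(2/\al)\,d\PP(\al),
\end{equation}
with $C$ independent of $\ep$.

\step3 Comparison with Lebesgue measure. On $(0,\infty)$ we have $H''=2\pi-\nu$ in the sense of distributions, where $\nu$ is the image of the measure $\lambda\al\,d\PP(\al)$ on $(0,1]$ under $\al\mapsto2/\al$. Almost everywhere, $|h'|\leq\sqrt\pi/g$ and $|H'|\leq2\sqrt\pi\,g$. Integration by parts therefore gives
\[
2\pi\int h\,dw-\int h\,d\nu=-\int h'H'\,dw\leq2\pi W.
\]
Since $\al\leq1$, the last term in \eqref{gain} satisfies $\lambda\int h(2/\al)\,d\PP\geq\int h\,d\nu$. Consequently,
\[
\inf J_\lambda\leq C-2\pi\int_1^W\log^-\big(\sqrt{H(w)}+\ep\big)\,dw.
\]
As $\ep\downarrow0$, the integral increases to $\frac12\int_1^W\log^-H\,dw=\infty$. This completes the proof of Theorem \ref{thm:vortex}.\qed

\begin{rmk}
Theorem \ref{thm:vortex} also holds on $H^1_0(\Omega)$, for any bounded domain $\Omega\subset\rr^2$. For sufficiency, take $X=\overline\Omega$ with the normalized Lebesgue measure of $\Omega$, which satisfies the upper bound in \eqref{regular}, and let $G$ be the Dirichlet Green function of a disc containing $\overline\Omega$. For necessity, the test functions above are already supported in a small disc.
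\end{rmk}

\begin{rmk}
The chain condition \eqref{chain} is sufficient for every bounded symmetric kernel $b_{\al\beta}$. We have shown that it is also necessary for finitely many species and for the kernel $\al\beta$. We do not know whether it is necessary for a general kernel on an infinite set of species. Our argument also does not identify the value of $\inf\Psi$.
\end{rmk}

\end{document}
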